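\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}

\begin{document}
\title[From Sinai's walk to Brox's diffusion]
{A Short Proof of a Rate of Convergence of Sinai's Walk to Brox's Diffusion}
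\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng, Gradinaru and Tindel used rough paths to show that, under a suitable coupling of the environments, the quenched marginals of the rescaled Sinai walk approach those of Brox's diffusion at rate $\delta^{1/17}$. We give a short proof of their theorem, which yields every exponent below $1/2$ and allows Lipschitz test functions. It combines an exact eigenfunction identity for the walk with an energy estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sinai's walk is a nearest neighbour walk on $\Z$ which moves from $k$ to $k\pm1$ with probability $\omega_k^\pm$. The environment $\{\omega_k^+;\,k\in\Z\}$ is an i.i.d.\ sequence satisfying $\mathbf E[\log(\omega_k^-/\omega_k^+)]=0$. Sinai \cite{Si} proved that after $n$ steps this walk is at a distance of order $\log^2n$ from the origin.

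Its continuous counterpart is Brox's diffusion \cite{Br}, formally the solution of
\begin{equation}\label{eq:brox}
dX_t^c=-\tfrac12\dot W(X_t^c)\,dt+dB_t,
\end{equation}
where $W$ is a two-sided Brownian motion independent of the Brownian motion $B$. Seignourel \cite{Se} rescaled space, time and the environment to obtain walks $X^\delta$ on $\delta\Z$ which converge in law to $X^c$. Geng, Gradinaru and Tindel \cite{GGT} made this quantitative. They coupled the environments so that, for $h\in{\rm C}_b^3$, the quenched expectations of $h(X_t^c)$ and $h(X_t^\delta)$ differ by at most $C_{h,T}(\omega)\delta^{1/17}$. Their proof compares discrete and continuous rough PDEs, building on \cite{DD}.

The purpose of this article is to prove their theorem by elementary means. For a locally Lipschitz function $h:\R\to\R$, set
\[
\|h\|=\operatorname*{ess\,sup}_{x\in\R}\,e^{-|x|}\big(|h(x)|+|h'(x)|\big).
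\]
We write $\E^\omega$ for the expectation when the environments are frozen.

\begin{thm}\label{thm:main}
Let $X^\delta$ and $X^c$ be the processes of Definitions \ref{def:walk} and \ref{def:brox}. One can couple $W$ with the environments of all the walks $X^\delta$, $\delta\in(0,1)$, so that the following holds almost surely. For every $\gamma\in(0,1/2)$ and $T>0$ there is a finite constant $C_{\gamma,T}(\omega)$ such that
\begin{equation}\label{eq:main}
\Big|\E^\omega\big[h(X_t^c)\big]-\E^\omega\big[h(X_t^\delta)\big]\Big|\le C_{\gamma,T}(\omega)\,\|h\|\,\delta^{\gamma}
\end{equation}
for all $t\in[0,T]$, all $\delta\in(0,1)$ and all $h$ with $\|h\|<\infty$.
\end{thm}

\noindent Let us compare this statement with earlier work.

\smallskip\noindent{\bf (1)}\quad
Theorem \ref{thm:main} contains the main result \cite[Theorem 1.3]{GGT}. It also contains the refinement \cite[Corollary 6.7]{GGT}, in which $h$ and its derivatives may grow polynomially and the exponent is $(9-\sqrt{57})/24$. We need neither laziness of the walk nor a density for the environment.

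\smallskip\noindent{\bf (2)}\quad
The exponent passes the value $1/4$ which \cite{GGT} anticipate from higher order expansions. We do not claim that $1/2$ is optimal. Since $\|h\|\le1$ when $h$ is $1$-Lipschitz and $h(0)=0$, inequality \eqref{eq:main} also bounds the Wasserstein distance $\mathcal W_1$ between the quenched marginals.

\smallskip\noindent{\bf (3)}\quad
The rate in \cite{GGT} is deduced from a bound \cite[Theorem 6.6]{GGT} involving a rough path distance between the environments plus a term $\delta^q$ with $q<1/10$. Rough path norms do not appear here, and we do not reprove that bound in that form. It is replaced by Theorem \ref{thm:det} below, which only uses weighted supremum norms and leads to an error of smaller order.

\smallskip\noindent{\bf (4)}\quad
Rates for other approximations of irregular diffusions are obtained in \cite{ALV} through embeddings, and in \cite{Oi} through resolvents of resistance forms. The convergence of $X^\delta$ is studied through bilinear forms in \cite{Pa}, and the spectral theory of the killed Brox diffusion is developed in \cite{GP}. None of these results is used below.

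\smallskip

Our proof has two main ingredients, and both adapt known ideas. The walk is governed by a step potential $U$, and the first ingredient is that each eigenfunction of $e^U\partial_xe^{-U}\partial_x$ is \emph{exactly} an eigenfunction of the walk. This is the classical relation between a metric graph and its random walk \cite{vB,Cat}. It reduces the passage from discrete to continuous to an inequality between two real numbers. The second ingredient is an energy estimate showing that the heat semigroup is a Lipschitz function of the potential for the supremum norm. It is a one-dimensional argument in the spirit of \cite{Na,CQHZ}. The potentials are never differentiated, which is why no rough integral arises.

We also need a Gaussian exit bound, of the type found in \cite{Car}, and a coupling of the potentials. The latter comes from the Koml\'os--Major--Tusn\'ady theorem, as in \cite{GGT}. That theorem and the diffusion in a step potential were applied to Sinai's walk earlier in \cite{HS}.

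The paper is organized in the following way. Sections \ref{sec:walk} and \ref{sec:brox} introduce the two processes, their eigenfunction identities and the exit bound. Section \ref{sec:spec} gives spectral formulas for the stopped processes. The coupling is built in Section \ref{sec:kmt}, and Section \ref{sec:conv} contains the convergence estimates.

\section{Sinai's random walk}\label{sec:walk}

This section sets up the rescaled walk of \cite{GGT} and describes it in terms of a potential.

\subsection{Definition and rescaling}

We fix a laziness parameter $\ep\in[0,1)$ and set $\si^2=1-\ep$.

\begin{defn}\label{def:walk}
An \emph{environment} is an i.i.d.\ sequence $\{\omega_k^+;\,k\in\Z\}$ with values in $[\kappa,\si^2-\kappa]$ for some $\kappa>0$, such that the bounded variables
\[
\xi_k=\log(\omega_k^-/\omega_k^+),\qquad\text{where }\ \omega_k^-=\si^2-\omega_k^+,
\]
have mean $0$ and variance $\si_1^2>0$. Given the environment, let $\hat X$ be the Markov chain on $\delta\Z$, started at $0$, which stays at $k\delta$ with probability $\ep$ and moves to $(k\pm1)\delta$ with probability $\si^2/(1+e^{\pm\sqrt\delta\xi_k})$. We set $X_t^\delta=\hat X_{\lfloor t/\delta^2\rfloor}$.
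\end{defn}

A \emph{potential} is a locally bounded Borel function on $\R$. It is a \emph{$\delta$-step potential} if it is constant on each cell $[k\delta,(k+1)\delta)$. To a $\delta$-step potential $U$ we attach the chain on $\delta\Z$, started at $0$, with transition operator
\begin{equation}\label{eq:Q}
Q_Uf(x)=\ep f(x)+\si^2\,\frac{e^{U(x-)}f(x+\delta)+e^{U(x+)}f(x-\delta)}{e^{U(x-)}+e^{U(x+)}}.
\end{equation}
Its position after $\lfloor t/\delta^2\rfloor$ steps is denoted by $Z_t^U$. With this notation $X^\delta=Z^{U^\delta}$, where
\begin{equation}\label{eq:U}
U^\delta(x)=\sqrt\delta\,S_{\lfloor x/\delta\rfloor},\qquad S_0=0,\qquad S_k-S_{k-1}=\xi_k\quad(k\in\Z).
\end{equation}

\subsection{An eigenfunction identity}

For a potential $V$, write $\Delta_V=e^V\partial_xe^{-V}\partial_x$. Given $z\in\R$, we say that $\Delta_V\phi=z\phi$ on an interval if $\phi$ is locally Lipschitz there and, for some locally Lipschitz function $\psi$,
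\begin{equation}\label{eq:ode}
\phi'=e^V\psi,\qquad\psi'=ze^{-V}\phi\qquad\text{almost everywhere}.
\end{equation}

\begin{lem}\label{lem:eig-walk}
Let $U$ be a $\delta$-step potential, $x\in\delta\Z$ and $z\ne0$. If $\Delta_U\phi=z\phi$ on $[x-\delta,x+\delta]$, then
\[
Q_U\phi(x)=\big(\ep+\si^2\cosh(\delta\sqrt z)\big)\phi(x).
\]
For $z=-\la^2$, the term $\cosh(\delta\sqrt z)$ is to be read as $\cos(\delta\la)$.
\end{lem}

\begin{proof}
We have $\phi''=z\phi$ inside the two cells adjacent to $x$, and $\phi'(x\pm)=e^{U(x\pm)}\psi(x)$. Hence
\[
\phi(x\pm\delta)=\cosh(\delta\sqrt z)\,\phi(x)\pm\frac{\sinh(\delta\sqrt z)}{\sqrt z}\,e^{U(x\pm)}\psi(x).
\]
The terms containing $\psi(x)$ cancel in \eqref{eq:Q}.
\end{proof}

\section{Brownian motion in a Brownian environment}\label{sec:brox}

We now recall the construction of $X^c$, and then bound the range of both processes.

\subsection{Construction of the diffusion}

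Call a potential $V$ \emph{recurrent} if its scale function $s(x)=\int_0^xe^{V(y)}dy$ maps $\R$ onto $\R$. In this case the diffusion with generator $\frac{\si^2}2\Delta_V$, started at $0$, is given by the It\^o--McKean formula
\begin{equation}\label{eq:IM}
X_t^V=s^{-1}\big(\beta_{A^{-1}(t)}\big),\qquad A(u)=\frac1{\si^2}\int_0^ue^{-2V(s^{-1}(\beta_r))}dr,
\end{equation}
where $\beta$ is a standard Brownian motion.

\begin{defn}\label{def:brox}
Let $W$ be a two-sided Brownian motion with variance $\si^4\si_1^2$, independent of $\beta$. \emph{Brox's diffusion} is $X^c=X^V$ with $V=W/\si^2$.
\end{defn}

This potential is almost surely recurrent, because it is nonnegative on a set of infinite measure in each half-line. The generator and the normalization are those of \cite[Sections 3.1 and 5]{GGT}, where $B$ has variance $\si^2$. We refer to \cite{HLM} for the fact that \eqref{eq:IM} gives the weak solution of \eqref{eq:brox}.

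\begin{notation}
For any of our processes, $\zeta_R$ is the exit time from $(-R,R)$. When the potential is deterministic we write $\PP,\E$ for the law and the expectation. We assume without loss of generality that $T\ge1$. Unless stated otherwise, $C$ denotes a constant depending only on $\si$ and $T$, whose value may vary.
\end{notation}

The next lemma is the continuous version of Lemma \ref{lem:eig-walk}.

\begin{lem}\label{lem:eig-diff}
Let $V$ be recurrent and suppose that $\Delta_V\phi=z\phi$ on $[-R,R]$. Then for all $t\ge0$,
\[
\E\Big[e^{-\si^2z(t\wedge\zeta_R)/2}\,\phi\big(X^V_{t\wedge\zeta_R}\big)\Big]=\phi(0).
\]
\end{lem}

\begin{proof}
By \eqref{eq:ode}, the function $g=\phi\circ s^{-1}$ has the Lipschitz derivative $\psi\circ s^{-1}$, and $g''=ze^{-2V\circ s^{-1}}g$ almost everywhere. It\^o's formula holds for such functions \cite[Section VI.1]{RY}. It shows that $e^{-\si^2zA(u)/2}g(\beta_u)$ is a local martingale up to the time $\varrho$ at which $\beta$ leaves $(s(-R),s(R))$. Stopped at $A^{-1}(t)\wedge\varrho$ it is bounded, and optional stopping gives the claim.
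\end{proof}

\subsection{An exit estimate}

One computation handles the diffusion and the walk together.

\begin{lem}\label{lem:exit}
Suppose that $|V(x)|\le K(1+|x|)$ on $\R$, with $K\ge1$. Let $Y=X^V$ with $V$ recurrent, or $Y=Z^V$ with $V$ a $\delta$-step potential. Then $\Gamma=\sup_{t\le T}|Y_t|$ satisfies
\begin{equation}\label{eq:exit}
\E\big[e^{\Gamma}\,\mathbf 1_{\{\Gamma\ge r\}}\big]\le e^{CK^2-r^2/(8T)}\qquad\text{for all }r\ge0.
\end{equation}
\end{lem}

\begin{proof}
Take $r\ge2T$, and set $\la=r/T\ge1$ and $M=K(1+r)$. Let $(\phi,\psi)$ solve \eqref{eq:ode} on $\R$ with $z=\la^2$, $\phi(0)=1$ and $\psi(0)=0$. By Picard iteration, $\phi\ge1$ and $\psi(x)$ has the sign of $x$. In particular $\phi$ is monotone on each half-line. Moreover $\psi(1)\ge e^{-M}$, and
\[
(\phi\psi)'=e^V\psi^2+\la^2e^{-V}\phi^2\ge2\la\,\phi\psi .
\]
Thus $\phi\psi(x)\ge e^{-M+2\la(x-1)}$ for $x\ge1$. Integrating $(\phi^2)'=2e^V\phi\psi$ over $[r-1,r]$ gives $\phi(r)\ge e^{-M+\la(r-2)}$. The same bound holds for $\phi(-r)$ by reflection.

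Next we claim that
\[
e^{-\la^2T/2}\,\min\{\phi(r),\phi(-r)\}\;\PP(\Gamma\ge r)\le1.
\]
For the diffusion, this is Lemma \ref{lem:eig-diff} with $R=r$ and $t=T$. For the walk, Lemma \ref{lem:eig-walk} gives $Q_V\phi\le e^{\delta^2\la^2/2}\phi$. Hence $e^{-\la^2t/2}\phi(Y_t)$ is a positive supermartingale along $t\in\delta^2\N$, and the claim follows from the maximal inequality. We have obtained
\[
\PP(\Gamma\ge r)\le\exp\Big(K(1+r)+\frac{2r}T-\frac{r^2}{2T}\Big)\le e^{CK^2-r^2/(4T)}.
\]
After enlarging $C$, the last bound is also true for $r<2T$. It implies $\E[e^{2\Gamma}]\le e^{CK^2}$, and \eqref{eq:exit} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The spectral formulation of the stopped processes}\label{sec:spec}

In this section we work on $I=(-R,R)$ with a potential satisfying $|V|\le M$ on $I$. Let
\[
\langle f,g\rangle_V=\int_Ifg\,e^{-V}dx,\qquad\|f\|_V=\langle f,f\rangle_V^{1/2},\qquad H=H_0^1(I).
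\]
Different potentials give equivalent norms $\|f'\|_V$ on $H$. Integrating $(f^2)'$ from both ends of $I$, we get
\begin{equation}\label{eq:sob}
\sup_If^2\le\int_I|ff'|\,dx\le e^M\|f\|_V\|f'\|_V,\qquad f\in H.
\end{equation}

The embedding of $H$ in $L^2(I)$ is compact. By the spectral theorem, there are numbers $\la_i>0$ and an orthonormal basis $(\phi_i)$ of $(L^2(I),\langle\cdot,\cdot\rangle_V)$ such that $\phi_i\in H$ and
\begin{equation}\label{eq:weak}
\langle\phi_i',g'\rangle_V=\la_i^2\langle\phi_i,g\rangle_V\qquad\text{for all }g\in H.
\end{equation}
Relation \eqref{eq:weak} says that $\Delta_V\phi_i=-\la_i^2\phi_i$ on $[-R,R]$. It also shows that $(\phi_i/\la_i)$ is an orthonormal basis of $H$. For a function $F$ on $(0,\infty)$ we define
\[
F(\Lambda_V)f=\sum_iF(\la_i)\langle f,\phi_i\rangle_V\,\phi_i,\qquad P_r^V=e^{-r\Lambda_V^2}.
\]
Then $H$ is the domain of $\Lambda_V$. Since $\la e^{-r\la^2}\le r^{-1/2}$, we have
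\begin{equation}\label{eq:smooth}
\|f'\|_V=\|\Lambda_Vf\|_V\quad(f\in H),\qquad\|\Lambda_VP_r^Vg\|_V\le r^{-1/2}\|g\|_V\quad(g\in L^2(I)).
\end{equation}

Both stopped processes are described by this functional calculus.

\begin{prop}\label{prop:spec}
Let $f\in H$ and $t\ge0$. If $V$ is recurrent, then
\begin{equation}\label{eq:spec-diff}
\E\big[f(X^V_{t\wedge\zeta_R})\big]=P^V_{\si^2t/2}f(0).
\end{equation}
If $U$ is a $\delta$-step potential and $R\in\delta\N$, then
\begin{equation}\label{eq:spec-walk}
\E\big[f(Z^U_{t\wedge\zeta_R})\big]=\big(\ep+\si^2\cos(\delta\Lambda_U)\big)^{\lfloor t/\delta^2\rfloor}f(0).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:sob} and \eqref{eq:smooth}, all four expressions are continuous linear forms on $H$. So it suffices to take $f=\phi_i$, the $i$-th eigenfunction of the relevant potential. Since $\phi_i(\pm R)=0$, we may replace $t\wedge\zeta_R$ by $t$ in the exponential of Lemma \ref{lem:eig-diff}, which gives \eqref{eq:spec-diff}. The transition operator of the stopped walk multiplies $\phi_i$ by $\ep+\si^2\cos(\delta\la_i)$. This holds at interior sites by Lemma \ref{lem:eig-walk}, and at $\pm R$ because $\phi_i$ vanishes there. Iterating gives \eqref{eq:spec-walk}.
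\end{proof}

\section{Strong approximation of the potential}\label{sec:kmt}

This section constructs the coupling. As in \cite{GGT}, the Brownian motion $W$ is fixed, and the copy of the environment used by $X^\delta$ depends on $\delta$. We rely on the following classical result.

\begin{thm}[{\cite[Theorem 1]{KMT}}]\label{thm:kmt}
Let $\mu$ be a centered law with variance $\si_1^2>0$ whose moment generating function is finite near $0$. There are constants $c_1,c_2,c_3>0$ and a coupling of a random walk $S$ with step law $\mu$ and a Brownian motion $b$ with variance $\si_1^2$, such that
\[
\mathbf P\Big(\max_{k\le N}|S_k-b(k)|>c_1\log N+y\Big)\le c_2e^{-c_3y}\qquad\text{for all }N\ge1,\ y>0.
\]
\end{thm}

Using one copy of the environment for each value of $\lfloor1/\delta\rfloor$ lets us treat all $\delta\in(0,1)$ on a single event.

\begin{prop}\label{prop:coupling}
Let $V=W/\si^2$. On an extension of the probability space of $W$ there are environments $\omega^{(n)}$, $n\ge1$, each with the law of Definition \ref{def:walk}, which have the following property. Define $U^\delta$ by \eqref{eq:U} from $\omega^{(\lfloor1/\delta\rfloor)}$. Then for every $\alpha\in(0,1/2)$ there is an almost surely finite random variable $\Xi_\alpha$ such that
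\begin{equation}\label{eq:coupling}
|U^\delta(x)-V(x)|\le\Xi_\alpha\,\delta^\alpha(1+|x|)\qquad\text{for all }\delta\in(0,1),\ x\in\R.
\end{equation}
\end{prop}

\begin{proof}
For each $n$, the process $b_n(y)=\sqrt n\,V(y/n)$ is a two-sided Brownian motion with variance $\si_1^2$. Sample $(S^{(n)}_k)_{k\ge0}$ from the conditional law of the walk in Theorem \ref{thm:kmt} given $b=(b_n(y))_{y\ge0}$, with $\mu$ the law of $\xi_0$. Sample $(S^{(n)}_{-k})_{k\ge0}$ in the same way from $(b_n(-y))_{y\ge0}$, with $\mu$ the law of $-\xi_0$. All samples are taken conditionally independent given $V$. The increments $\xi_k=S^{(n)}_k-S^{(n)}_{k-1}$ are then i.i.d., and $\omega_k^+=\si^2/(1+e^{\xi_k})$ defines $\omega^{(n)}$. For every $p<\infty$, Theorem \ref{thm:kmt} yields
\begin{equation}\label{eq:kmt-p}
\|S^{(n)}_k-b_n(k)\|_{L^p}\le C_p\log(2+|k|).
\end{equation}
In this proof $C_p$ depends only on $p$ and on the law of $\xi_0$.

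Given $\delta$ and $x$, put $n=\lfloor1/\delta\rfloor$, $k=\lfloor x/\delta\rfloor$ and $w=w_{n,k}=1+|k|/n$. We have
\[
\delta\le\frac1n\le2\delta,\qquad0\le1-n\delta\le\frac1n,\qquad\Big|x-\frac kn\Big|\le\frac wn,\qquad w\le3(1+|x|).
\]
Since $U^\delta(x)=\sqrt\delta\,(S_k^{(n)}-b_n(k))+\sqrt{n\delta}\,V(k/n)$, the quantity $|U^\delta(x)-V(x)|$ is at most
\[
D_{n,k}=\frac{|S^{(n)}_k-b_n(k)|}{\sqrt n}+\frac{|V(k/n)|}{n}+\sup_{|y|\le w/n}\big|V(k/n+y)-V(k/n)\big|.
\]
By \eqref{eq:kmt-p} and Brownian scaling, $\|D_{n,k}\|_{L^p}\le C_p\,n^{-1/2}\log(2+n)\,w^{1/2}$. In addition $\sum_kw_{n,k}^{-p/2}\le3n$ for $p\ge4$. Therefore, for $p$ large,
\[
\mathbf E\sum_{n\ge1}\sum_{k\in\Z}\Big(\frac{n^\alpha D_{n,k}}{w_{n,k}}\Big)^p\le C_p\sum_{n\ge1}n^{1-p(1/2-\alpha)}\log^p(2+n)<\infty .
\]
So $\Xi_\alpha=6\sup_{n,k}n^\alpha D_{n,k}/w_{n,k}$ is almost surely finite, and it satisfies \eqref{eq:coupling}.
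\end{proof}

\begin{rem}
Theorem \ref{thm:kmt} is not needed for the exponent $1/17$. Skorokhod's embedding writes $S_k=b(\tau_k)$, where $\tau_k$ is a sum of $k$ i.i.d.\ times with mean $1$ and all moments finite. Two applications of the Burkholder--Davis--Gundy inequality give \eqref{eq:kmt-p} with $|k|^{1/4}$ in place of the logarithm. The same proofs then yield \eqref{eq:coupling} for $\alpha<1/4$ and \eqref{eq:main} for $\gamma<1/4$.
\end{rem}

\section{Convergence estimates}\label{sec:conv}

We first state a bound for deterministic potentials and deduce Theorem \ref{thm:main} from it. The rest of the section proves that bound.

\subsection{The main estimate and the strategy}

\begin{thm}\label{thm:det}
Let $\delta\in(0,1)$, $K\ge1$ and $\eta\ge0$. Let $V$ be a recurrent potential and $U$ a $\delta$-step potential such that, for all $x\in\R$,
\[
\max\{|U(x)|,|V(x)|\}\le K(1+|x|),\qquad|U(x)-V(x)|\le\eta\,(1+|x|).
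\]
Then for every $\theta>0$ there is a constant $C_\theta$, depending only on $\theta,\si,T$, such that
\[
\Big|\E\big[h(X_t^V)\big]-\E\big[h(Z_t^U)\big]\Big|\le e^{C_\theta K^2}\,\|h\|\,\delta^{-\theta}\big(\eta+\sqrt\delta\big)
\]
for all $t\in[0,T]$ and all $h$ with $\|h\|<\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the coupling of Proposition \ref{prop:coupling}. Almost surely $V=W/\si^2$ is recurrent, $K_0=\sup_x|V(x)|/(1+|x|)$ is finite, and $\Xi_\alpha$ is finite for all rational $\alpha\in(0,1/2)$. Given $\gamma$, choose a rational $\alpha\in(\gamma,1/2)$. Theorem \ref{thm:det} applies for every $\delta\in(0,1)$ with
\[
U=U^\delta,\qquad K=1+K_0+\Xi_\alpha,\qquad\eta=\Xi_\alpha\delta^\alpha,\qquad\theta=\alpha-\gamma.
\]
This gives \eqref{eq:main} with $C_{\gamma,T}(\omega)=(1+\Xi_\alpha)\,e^{C_\theta K^2}$.
\end{proof}

In view of Proposition \ref{prop:spec}, we prove Theorem \ref{thm:det} in three steps. On a bounded interval we compare the walk with $P^U$ (Step 1), and then $P^U$ with $P^V$ (Step 2). Finally we choose the interval (Step 3). In the first two steps $I=(-R,R)$, we assume $|U|,|V|\le M$ on $I$, and $f\in H$.

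\subsection{Step 1: comparing the walk with $P^U$}

\begin{lem}\label{lem:step1}
For $t\ge0$ and $N=\lfloor t/\delta^2\rfloor$ we have
\[
\Big|\big(\ep+\si^2\cos(\delta\Lambda_U)\big)^Nf(0)-P^U_{\si^2t/2}f(0)\Big|\le Ce^M\sqrt\delta\,\|f'\|_{L^2(I)}.
\]
\end{lem}

\begin{proof}
For $\la>0$, set $y=\delta\la$, $a=\ep+\si^2\cos y$ and $b=e^{-\si^2y^2/2}$. We must bound $g(0)$, where $g=F(\Lambda_U)f$ and $F(\la)=a^N-b^{t/\delta^2}$. Clearly $|F|\le2$. If $y\le1$, then $0\le a,b\le e^{-\si^2y^2/3}$ and $|a-b|\le y^4$, so that
\[
|F(\la)|\le|a^N-b^N|+(1-b)\le Ny^4e^{-(N-1)\si^2y^2/3}+y^2\le Cy^2.
\]
Hence $|F(\la)|\le C\delta\la$ for all $\la>0$. By \eqref{eq:smooth}, the two bounds on $F$ give $\|g\|_U\le C\delta\|f'\|_U$ and $\|g'\|_U\le2\|f'\|_U$. Now \eqref{eq:sob} yields $g(0)^2\le Ce^M\delta\|f'\|_U^2\le Ce^{2M}\delta\|f'\|_{L^2(I)}^2$.
\end{proof}

\subsection{Step 2: comparing $P^U$ with $P^V$}

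\begin{lem}\label{lem:step2}
For $t\in(0,T]$ we have
\[
\big|P_t^Uf(0)-P_t^Vf(0)\big|\le Ce^{2M}\,\|U-V\|_{L^\infty(I)}\,\|f'\|_{L^2(I)}.
\]
\end{lem}

\begin{proof}
Dots denote derivatives in time. The eigenfunction expansion shows that $u_r=P_r^Vf$ is a continuous $H$-valued function of $r\ge0$, of class ${\rm C}^1$ for $r>0$. By \eqref{eq:weak} and \eqref{eq:smooth},
\begin{equation}\label{eq:u}
\langle\dot u_r,g\rangle_V=-\langle u_r',g'\rangle_V\quad(g\in H),\qquad\|u_r'\|_V\le\|f'\|_V,\qquad\|\dot u_r\|_V\le r^{-1/2}\|f'\|_V.
\end{equation}

Next, \eqref{eq:sob} and \eqref{eq:smooth} give $|P_r^Ug(0)|^2\le e^Mr^{-1/2}\|g\|_U^2$ for $g\in L^2(I)$ and $r>0$. So there is a kernel $q_r\in L^2(I)$ with $P_r^Ug(0)=\langle q_r,g\rangle_U$. Since $P^U$ is a symmetric semigroup, $q_{r+r'}=P^U_{r'}q_r$. Thus $q$ is an $H$-valued ${\rm C}^1$ function on $(0,\infty)$, and
\begin{equation}\label{eq:q}
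\langle\dot q_r,g\rangle_U=-\langle q_r',g'\rangle_U\quad(g\in H),\qquad\|q_r\|_U\le\frac{e^{M/2}}{r^{1/4}},\qquad\|q_r'\|_U\le\frac{2e^{M/2}}{r^{3/4}}.
\end{equation}
The last bound is \eqref{eq:smooth} applied to $q_r=P^U_{r/2}q_{r/2}$.

Consider $G(r)=P_r^Uu_{t-r}(0)$. It is continuous on $[0,t]$, because $P^U$ is a strongly continuous contraction semigroup on $H$. Its end values are $G(0)=P_t^Vf(0)$ and $G(t)=P_t^Uf(0)$. For $0<r<t$ we have $G(r)=\langle q_r,u_{t-r}\rangle_U$, so by \eqref{eq:q}
\[
\dot G(r)=-\langle q_r',u_{t-r}'\rangle_U-\langle q_r,\dot u_{t-r}\rangle_U.
\]
If the brackets on the right are taken with respect to $V$ instead of $U$, the result is $0$, by \eqref{eq:u} with $g=q_r$. Subtracting,
\[
\dot G(r)=\int_I\big(q_r'\,u_{t-r}'+q_r\,\dot u_{t-r}\big)\big(e^{-V}-e^{-U}\big)\,dx.
\]
On $I$ we have
\[
|e^{-V}-e^{-U}|=2\sinh\big(|U-V|/2\big)\,e^{-(U+V)/2}\le e^M|U-V|\,e^{-(U+V)/2}.
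\]
The Cauchy--Schwarz inequality and the bounds in \eqref{eq:u} and \eqref{eq:q} therefore give
\[
|\dot G(r)|\le e^{3M/2}\,\|U-V\|_{L^\infty(I)}\,\|f'\|_V\,\Big(2r^{-3/4}+r^{-1/4}(t-r)^{-1/2}\Big).
\]
The last factor has integral at most $CT^{1/4}$ over $(0,t)$, and $\|f'\|_V\le e^{M/2}\|f'\|_{L^2(I)}$. This proves the lemma.
\end{proof}

\subsection{Step 3: completing the proof of Theorem \ref{thm:det}}

The case $t=0$ is trivial, so let $t\in(0,T]$. Set $r=\sqrt{8T\log(1/\delta)}$ and pick $R\in\delta\N$ with $r+1\le R\le r+2$. Define
\[
f(x)=h(x)\min\{1,R-|x|\},\qquad x\in[-R,R].
\]
Then $f\in H$ and $\|f'\|_{L^2(I)}\le e^{2R}\|h\|$.

Let $Y$ be $X^V$ or $Z^U$, and let $\Gamma=\sup_{u\le T}|Y_u|$. The variables $h(Y_t)$ and $f(Y_{t\wedge\zeta_R})$ agree on $\{\Gamma<r\}$, and both are bounded by $\|h\|e^\Gamma$. By Lemma \ref{lem:exit} and the choice of $r$,
\begin{equation}\label{eq:loc}
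\Big|\E\big[h(Y_t)\big]-\E\big[f(Y_{t\wedge\zeta_R})\big]\Big|\le2e^{CK^2}\|h\|\,\delta.
\end{equation}

On $I$ we may take $M=K(1+R)$, and $|U-V|\le\eta(1+R)$. We combine Proposition \ref{prop:spec}, Lemma \ref{lem:step1}, and Lemma \ref{lem:step2} at time $\si^2t/2$. Since $K,R\ge1$, this gives
\begin{equation}\label{eq:inside}
\Big|\E\big[f(X^V_{t\wedge\zeta_R})\big]-\E\big[f(Z^U_{t\wedge\zeta_R})\big]\Big|\le e^{CKR}\,\|h\|\,\big(\eta+\sqrt\delta\big).
\end{equation}
Finally, Young's inequality gives
\[
CKR\le CK\Big(2+\sqrt{8T\log(1/\delta)}\Big)\le C_\theta K^2+\theta\log(1/\delta).
\]
Adding \eqref{eq:inside} and the two instances of \eqref{eq:loc} proves Theorem \ref{thm:det}, and hence Theorem \ref{thm:main}. \qed

\end{document}
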